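\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Spaces of Anosov Metrics on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Anosov metric on a closed oriented surface can be deformed to a hyperbolic metric through Anosov metrics, once enough handles have been attached inside an arbitrarily small disk. On a fixed surface, we show that the metrics admitting a positive function $h$ with $\nabla^2h+Khg<0$ form a contractible set of Anosov metrics. This extends the deformation theorem of Guglielmo and Ruggiero and allows focal points. The connectedness of the whole space of Anosov metrics in a fixed genus is not settled here.
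\end{abstract}

\maketitle

\section{Introduction}
We study the question whether an Anosov metric on a surface can be deformed to a hyperbolic metric through Anosov metrics; see \cite{GR}. We obtain two kinds of results. First, we describe a large open set of Anosov metrics and prove that it is contractible. Second, we answer the question positively for every Anosov metric, up to attaching handles in a small disk. This falls short of a complete answer in a fixed genus.

All metrics are smooth, and spaces of metrics carry the $C^\infty$ topology. Surfaces are oriented, and closed manifolds are connected. A metric on a closed manifold $M$ is \textit{Anosov} if its geodesic flow is an Anosov flow. Write $\mathcal{A}(M)$ for the space of Anosov metrics and $\mathcal{N}(M)$ for the space of metrics of negative sectional curvature. Our main theorem is the following.

\begin{theorem}\label{main}
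Let $g$ be an Anosov metric on a closed surface $\Sigma$, and let $D\subset\Sigma$ be a disk. Let $\Sigma_N$ be obtained by attaching $N$ handles inside $D$. For every sufficiently large $N$, there are a metric $\hat g$ and a smooth function $\varphi$ on $\Sigma_N$ such that
\begin{itemize}
\item $\hat g=g$ on $\Sigma\setminus D$;
\item $e^{2t\varphi}\hat g$ is Anosov for all $t\in[0,1]$;
\item $e^{2\varphi}\hat g$ has negative curvature.
\end{itemize}
In particular, $\hat g$ lies in the path component of $\mathcal{A}(\Sigma_N)$ containing the hyperbolic metrics.
\end{theorem}

Thus the geometry of an Anosov metric outside a disk is never, by itself, an obstruction to deforming it to constant curvature.

Anosov \cite{An} proved that $\mathcal{N}(M)\subset\mathcal{A}(M)$. Gulliver \cite{Gu} constructed Anosov metrics with caps of positive curvature, and Donnay and Pugh \cite{DP} found Anosov surfaces embedded in $\mathbb{R}^3$. Chen, Erchenko, and Gogolev \cite{CEG} showed that a compact surface with strictly convex boundary, no conjugate points, and hyperbolic trapped set embeds isometrically in a closed Anosov surface. The point of Theorem \ref{main}, compared with such an extension, is that it identifies the path component.

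The space $\mathcal{A}(M)$ is closely tied to conjugate points.

\begin{theorem}[Klingenberg \cite{Kl}, Ruggiero \cite{Ru}]
On a closed manifold, the Anosov metrics form the $C^2$-interior of the set of metrics without conjugate points.
\end{theorem}

Jane and Ruggiero \cite{JR} used a geometric flow to deform certain metrics without focal points into $\mathcal{A}(\Sigma)$ for a short time. The closest earlier result, to our knowledge, reaches negative curvature for a special family of metrics. We state it without its constants.

\begin{theorem}[Guglielmo and Ruggiero \cite{GR}]\label{gr}
Suppose that a closed surface has curvature $K<-\epsilon$ outside finitely many balls of radius $\delta$, whose lifts to the universal cover are sufficiently far apart. There is a function $w$ with the following property. If $\max K$ is below a bound depending on $\epsilon$, $\delta$, and $\max w$, then the metrics $e^{2tw}g$, $t\in[0,1]$, are Anosov without focal points, and $e^{2w}g$ has negative curvature.
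\end{theorem}

In Theorem \ref{equiv}, we determine the homotopy type of a set of Anosov metrics containing this family, in every dimension. Corollary \ref{caps} replaces the bound involving $w$ by an explicit inequality, which allows caps almost as large as a hemisphere. Theorem \ref{collar} treats regions of positive curvature of more general shape and topology on a fixed surface.

\noindent\textbf{Organization of this paper.} Section 2 expresses the Anosov property as a differential inequality and follows it under conformal changes. Section 3 contains the contractibility theorem. Section 4 is devoted to Theorems \ref{collar} and \ref{main}. Section 5 lists the questions that remain.

\section{The Riccati inequality and conformal changes}
\subsection{Certificates}
Let $X$ be the geodesic vector field on the unit tangent bundle $SM$. For orthonormal vectors $v,w$, let $K(v,w)$ be the sectional curvature of their span.

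\begin{definition}
A \textit{certificate} for a metric is a smooth function $r$ on $SM$ such that, for all orthonormal $v,w$,
$$Xr(v)+r(v)^2+K(v,w)<0.$$
\end{definition}

This condition is local. The zero function satisfies it exactly where the curvature is negative. We use the following classical facts.

\begin{theorem}[Eberlein \cite{Eb}, Klingenberg \cite{Kl}]\label{eb}
A metric on a closed manifold is Anosov if and only if it has no conjugate points and no nonzero normal Jacobi field is bounded along a complete geodesic. On a closed Anosov surface, the slopes $u_s,u_u$ of the stable and unstable bundles are continuous functions on $S\Sigma$. They are differentiable along the flow, differ at every point, and solve $Xu+u^2+K=0$.
\end{theorem}

The next lemma is a form of the well-known cone criterion; compare \cite{Wo}.

\begin{lemma}\label{cert}
A metric on a closed manifold that has a certificate is Anosov. Conversely, every Anosov metric on a closed surface has a certificate.
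\end{lemma}
\begin{proof}
By compactness, $Xr+r^2+K\leq-c$ for some $c>0$. Let $Y$ be a compactly supported, piecewise smooth normal field along a unit speed geodesic, and let $I$ be the index form. Integration by parts gives
$$0\leq\int|Y'-rY|^2=\int\big(|Y'|^2+(r'+r^2)|Y|^2\big)\leq I(Y,Y)-c\int|Y|^2.$$
Hence there are no conjugate points. Let $J$ be a bounded normal Jacobi field. Fix a compactly supported smooth function $\chi$ equal to $1$ on $[-1,1]$, and put $\chi_T(t)=\chi(t/T)$. Then
$$c\int_{-T}^T|J|^2\leq I(\chi_TJ,\chi_TJ)=\int(\chi_T')^2|J|^2=O(1/T).$$
So $J=0$, and the metric is Anosov by Theorem \ref{eb}.

For the converse, set $r_0=(u_s+u_u)/2$. Both $r_0$ and $Xr_0$ are continuous, and
$$Xr_0+r_0^2+K=-\tfrac14(u_u-u_s)^2<0.$$
Split $r_0$ by a partition of unity subordinate to flow boxes, and mollify each piece in coordinates where $X$ is constant. This gives smooth functions $r$ with $r$ and $Xr$ uniformly close to $r_0$ and $Xr_0$. A sufficiently close one is a certificate.
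\end{proof}

\subsection{Conformal changes on a surface}
Fix a metric $g$ on a surface. Let $iv$ be the rotation of $v$ by a positive right angle, and let $V$ generate the positive rotation of the fibers of $S\Sigma$. We use $\Delta=\operatorname{tr}\nabla^2$. For smooth functions $\varphi$ on $\Sigma$ and $r$ on $S\Sigma$, define
\begin{equation}\label{Phi}
\Phi(\varphi,r)=Xr+r^2+K-\Delta\varphi+d\varphi(iv)\,Vr-d\varphi(v)\,r.
\end{equation}
Unit tangent bundles of conformal metrics are identified by rescaling vectors.

\begin{lemma}\label{conf}
The function $e^{-\varphi}r$ is a certificate for $e^{2\varphi}g$ if and only if $\Phi(\varphi,r)<0$. For fixed $r$, the functions $\varphi$ with this property form a convex set.
\end{lemma}
\begin{proof}
A geodesic of $e^{2\varphi}g$, parametrized by $g$-length, satisfies $\nabla_vv=d\varphi(iv)\,iv$. The new geodesic vector field is therefore $e^{-\varphi}(X+d\varphi(iv)V)$. The new curvature is $e^{-2\varphi}(K-\Delta\varphi)$. Substituting $e^{-\varphi}r$ into the Riccati expression of the new metric gives $e^{-2\varphi}\Phi(\varphi,r)$. Finally, $\Phi$ is affine in $\varphi$.
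\end{proof}

We also recall why the negatively curved metrics lie in one path component.

\begin{lemma}\label{neg}
If $\Sigma$ is a closed surface of genus at least two, then $\mathcal{N}(\Sigma)$ is contractible.
\end{lemma}
\begin{proof}
For any metric $g$, let $\varphi_g$ be the solution of mean zero of
$$K-\Delta\varphi_g=2\pi\chi(\Sigma)/\operatorname{Area}(g).$$
It depends continuously on $g$. The map $g\mapsto e^{2\varphi_g}g$ sends the convex set of all metrics into $\mathcal{N}(\Sigma)$, so its restriction to $\mathcal{N}(\Sigma)$ is null-homotopic. The metrics $e^{2t\varphi_g}g$ give a homotopy in $\mathcal{N}(\Sigma)$ from the identity to this restriction.
\end{proof}

\section{Anosov Metrics with a Potential}
In this section, $M$ is a closed manifold of any dimension $n\geq2$. We consider certificates that are differentials of functions on $M$.

\begin{definition}
A \textit{potential} for $g$ is a smooth function $h>0$ on $M$ such that
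\begin{equation}\label{pot}
\nabla^2h(v,v)+hK(v,w)<0
\end{equation}
for all orthonormal $v,w$. Let $\mathcal{P}(M)$ be the space of metrics that have a potential.
\end{definition}

The function $r(v)=dh(v)/h$ satisfies $Xr+r^2=\nabla^2h(v,v)/h$, so it is a certificate. Constants are potentials in negative curvature. Hence
$$\mathcal{N}(M)\subset\mathcal{P}(M)\subset\mathcal{A}(M).$$
Inequality \eqref{pot} becomes convex in $\log h$ if we hold the metric $g/h$ fixed.

\begin{definition}
A smooth function $\psi$ is a \textit{permissible weight} for a metric $\bar g$ if
\begin{equation}\label{weight}
\bar K(v,w)+\frac{\bar\nabla^2\psi(v,v)-\bar\nabla^2\psi(w,w)}{2}
+\frac{|d\psi|^2+d\psi(v)^2+d\psi(w)^2}{4}<0
\end{equation}
for all $\bar g$-orthonormal $v,w$, where all terms are computed with $\bar g$. Let $\mathcal{W}(M)$ be the space of such pairs $(\bar g,\psi)$.
\end{definition}

\begin{lemma}\label{identity}
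A pair $(\bar g,\psi)$ lies in $\mathcal{W}(M)$ if and only if $e^\psi$ is a potential for $e^\psi\bar g$. In this case $\bar g$ has negative curvature, and $(\bar g,t\psi)\in\mathcal{W}(M)$ for all $t\in[0,1]$.
\end{lemma}
\begin{proof}
Put $g=e^\psi\bar g$ and $h=e^\psi$. For $\bar g$-orthonormal $v,w$, the formulas for a conformal change give
\begin{align*}
h^{-1}\nabla^2h(v,v)&=\bar\nabla^2\psi(v,v)+\tfrac12|d\psi|^2,\\
e^\psi K(v,w)&=\bar K(v,w)-\tfrac12\big(\bar\nabla^2\psi(v,v)+\bar\nabla^2\psi(w,w)\big)\\
&\qquad+\tfrac14\big(d\psi(v)^2+d\psi(w)^2-|d\psi|^2\big).
\end{align*}
Here $\nabla$ and $K$ refer to $g$, and norms refer to $\bar g$. The left sides add up to the expression in \eqref{pot}, evaluated on the $g$-orthonormal vectors $e^{-\psi/2}v$ and $e^{-\psi/2}w$. The right sides add up to the expression in \eqref{weight}. This proves the equivalence.

Add \eqref{weight} to the same inequality with $v$ and $w$ exchanged. The Hessian terms cancel, so $\bar K<0$. Thus $0$ is a permissible weight for $\bar g$. The left side of \eqref{weight} is convex in $\psi$, so $t\psi$ is permissible as well.
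\end{proof}

In particular, if $h$ is a potential for $g$, then $h^{-t}g$, $t\in[0,1]$, is a path of Anosov metrics ending in negative curvature.

To deform all these metrics at once, we transfer the homotopy type of the space of weights by a continuous section. This is the argument that Luo \cite{Lu} uses for spaces of geodesic triangulations.

\begin{theorem}\label{equiv}
The inclusion $\mathcal{N}(M)\to\mathcal{P}(M)$ is a homotopy equivalence. If $\Sigma$ is a closed surface of genus at least two, then $\mathcal{P}(\Sigma)$ is a contractible open subset of $\mathcal{A}(\Sigma)$.
\end{theorem}
\begin{proof}
By Lemma \ref{identity}, the formula $\Psi(\bar g,\psi)=e^\psi\bar g$ defines a continuous map from $\mathcal{W}(M)$ to $\mathcal{P}(M)$.

For fixed $h$, the metrics having $h$ as a potential form an open set. These sets cover $\mathcal{P}(M)$, which is therefore open. Since it is metrizable, there is a locally finite partition of unity $(\rho_\alpha)$ subordinate to this cover, with corresponding potentials $h_\alpha$. The expression in \eqref{pot} is linear in $h$. Hence
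$$h_g=\sum_\alpha\rho_\alpha(g)h_\alpha$$
is a potential for $g$, and it depends continuously on $g$. The map $\sigma(g)=(g/h_g,\log h_g)$ satisfies $\Psi\circ\sigma=\mathrm{id}$.

Given $(\bar g,\psi)$ with image $g$, the functions $k_t=(1-t)e^\psi+th_g$ are potentials for $g$. The pairs $(g/k_t,\log k_t)$ give a homotopy from the identity to $\sigma\circ\Psi$. So $\Psi$ is a homotopy equivalence.

By Lemma \ref{identity}, scaling the weight is a deformation retraction of $\mathcal{W}(M)$ onto $\mathcal{N}(M)\times\{0\}$. On this subspace, $\Psi$ is the inclusion. The statement for surfaces now follows from Lemma \ref{neg}.
\end{proof}

We apply this to metrics of the kind introduced by Gulliver \cite{Gu}. Inequality \eqref{threshold} below is the one given by Sturm comparison along a geodesic through the centers of the caps.

\begin{corollary}\label{caps}
Let $a,b>0$ and $0<\delta<R$ satisfy
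\begin{equation}\label{threshold}
b\delta<\frac{\pi}{2},\qquad b\tan(b\delta)<a\tanh\big(a(R-\delta)\big).
\end{equation}
Suppose that the exponential maps at $p_1,\dots,p_m$ embed the closed balls of radius $R$ in $(M,g)$, with disjoint images. Suppose that the sectional curvatures are at most $b^2$ on each $B(p_j,\delta)$, at most $-a^2$ on each $B(p_j,R)\setminus B(p_j,\delta)$, and negative elsewhere. Then $g\in\mathcal{P}(M)$. In particular, $g$ is joined to a negatively curved metric by a conformal path of Anosov metrics.
\end{corollary}
\begin{proof}
Increase $b$ slightly, so that \eqref{threshold} still holds and $K<b^2$ on the closed $\delta$-balls. For $\rho$ near $\delta$, define $\zeta(\rho)$ by
$$a\tanh(a\zeta(\rho))=b\tan(b\rho).$$
This function is increasing, and $0<\zeta(\delta)<R-\delta$. We can therefore extend its germ at $\delta$ to a smooth function $\zeta\geq0$ on $[\delta,R]$ that has $\zeta'>-1$ and vanishes near $R$.

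Define a smooth function $z\leq 0$ by $z=-b\tan(b\rho)$ on $[0,\delta]$ and $z=-a\tanh(a\zeta)$ on $[\delta,R]$. Put $y(\rho)=\exp\int_0^\rho z$. Then $y=\cos(b\rho)$ on $[0,\delta]$, and $y$ is constant near $R$. On $[\delta,R]$,
$$\frac{y''}{y}=z'+z^2=a^2\Big(\tanh^2(a\zeta)-\frac{\zeta'}{\cosh^2(a\zeta)}\Big)<a^2.$$
Let $\rho$ now denote the radial coordinate on each ball. Set $h=y(\rho)$ on the balls and $h=y(R)$ elsewhere. This function is smooth and positive. Away from the centers,
$$\nabla^2h=y''\,d\rho^2+y'\,\nabla^2\rho.$$

For $\rho\leq\delta$, the Hessian comparison theorem gives $\nabla^2\rho\geq b\cot(b\rho)(g-d\rho^2)$. Hence $\nabla^2h\leq-b^2hg$, and \eqref{pot} holds. The sphere $\rho=\delta$ is strictly convex and the curvature beyond it is negative, so $\nabla^2\rho\geq0$ for $\delta\leq\rho\leq R$. There we get $\nabla^2h<a^2hg$, and \eqref{pot} holds again. Outside the balls, $h$ is constant and $K<0$.
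\end{proof}

Let us check that this covers Theorem \ref{gr}. In \cite{GR}, one has $0<\epsilon<1$. Put $a=\sqrt\epsilon$ and $\tau=1-\epsilon/2$. The lifted balls are at distance at least $\Lambda$, where $\tanh(a\Lambda)=\tau$. The metrics of Theorem \ref{gr} belong to a larger family in \cite{GR}, for which
$$\max K\leq b^2<\frac{a\tau-a^2\tau^2(2\delta+1)}{2\delta}$$
with some $b>0$. This gives $b^2\delta<a\tau/2$. With $x=a\tau\delta$, it also gives $(b\delta)^2<x(1-2x)/2\leq1/16$. Since $\tau>1/2$, we obtain
$$b\tan(b\delta)\leq1.03\,b^2\delta<0.52\,a\tau<\frac{a\tau}{1+\sqrt{1-\tau^2}}=a\tanh(a\Lambda/2).$$
These metrics have no conjugate points, so the concentric balls of any radius $R<\delta+\Lambda/2$ are embedded and disjoint. Corollary \ref{caps} applies when $R$ is close to this value, and no condition on $w$ is needed.

The bound in \cite{GR} forces $b\delta<1/4$, whereas \eqref{threshold} permits every $b\delta<\pi/2$. A round cap of curvature $b^2$ and radius greater than $\pi/(4b)$ already contains focal points.

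\section{Anosov Metrics with a Large Negatively Curved Part}
We return to surfaces and allow arbitrary certificates. If $r$ is a smooth function on the unit tangent bundle of a compact surface, put $C(r)=\max\sqrt{r^2+(Vr)^2}$. By \eqref{Phi},
\begin{equation}\label{drift}
\Phi(\varphi,r)\leq\Phi(0,r)-\Delta\varphi+C(r)|d\varphi|.
\end{equation}

\subsection{The building blocks}
On a surface with boundary, the Laplacian in \eqref{drift} can be made to dominate the other terms.

\begin{lemma}\label{open}
Let $(W,g)$ be a compact surface whose components all have non-empty boundary, and let $r$ be any smooth function on $SW$. There is a smooth function $\varphi$ such that $\Phi(\varphi,r)<0$ and $e^{2\varphi}g$ has negative curvature.
\end{lemma}
\begin{proof}
Choose a smooth function $q$ on $W$ without critical points. For instance, take a Morse function on the double of $W$ and move its critical points off $W$ by a diffeomorphism. For $f=e^{\mu q}$ with $\mu>0$,
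$$\Delta f=\mu f\,(\mu|dq|^2+\Delta q),\qquad|df|=\mu f\,|dq|.$$
If $\mu$ is large, then $\Delta f\geq(C(r)+1)|df|>0$. By \eqref{drift},
$$\Phi(Tf,r)\leq\Phi(0,r)-T|df|.$$
For large $T$, both this expression and $K-T\Delta f$ are negative. Take $\varphi=Tf$.
\end{proof}

We glue conformal factors with the usual regularized maximum. Fix a smooth convex function $\beta$ with $\beta(t)=|t|$ for $|t|\geq1$, and put
$$\operatorname{rmax}(x,y)=\tfrac12\big(x+y+\beta(x-y)\big).$$
It equals $\max(x,y)$ when $|x-y|\geq1$.

\begin{lemma}\label{max}
If $e^{2u}g$ and $e^{2w}g$ have negative curvature, then so does $e^{2\operatorname{rmax}(u,w)}g$.
\end{lemma}
\begin{proof}
Put $\theta=(1+\beta'(u-w))/2\in[0,1]$. Then $K-\Delta\operatorname{rmax}(u,w)$ equals
$$\theta(K-\Delta u)+(1-\theta)(K-\Delta w)-\tfrac12\beta''(u-w)\,|d(u-w)|^2,$$
which is negative.
\end{proof}

The last lemma closes up two metrics on the same Riemann surface. Let $A=[2,3]\times\mathbb{R}/2\pi\mathbb{Z}$, with holomorphic coordinate $s+i\vartheta$.

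\begin{lemma}\label{close}
Let $m_0,m_1$ be negatively curved conformal metrics on $A$. For every sufficiently large $N$, there is a compact Riemann surface $S$ of genus $N$, containing $A$ as a collar of $\partial S=\{s=2\}$, with negatively curved conformal metrics $\hat m_0,\hat m_1$ such that $\hat m_j=m_j$ near $\partial S$.
\end{lemma}
\begin{proof}
Write $m_j=e^{2u_j}(ds^2+d\vartheta^2)$, and let $B=\max_j\max_A|u_j|$. Assume that $N-\frac12>B+2$.

The hyperelliptic curve $Y$ given by $y^2=x^{2N+1}-1$ has genus $N$. The holomorphic form $\omega=dx/y$ has a single zero, of order $2N-2$. Choose a coordinate $\xi$ centered at this zero with $\omega=\xi^{2N-2}d\xi$. For small $c>0$, embed $A$ in $Y$ by $\xi=ce^{s+i\vartheta}$. Let $S=Y\setminus\{|\xi|<ce^2\}$.

The metric $|\omega|^2$ is smooth and flat on $S$. A constant multiple of it restricts on $A$ to
$$e^{2(2N-1)(s-5/2)}(ds^2+d\vartheta^2).$$
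By the proof of Lemma \ref{open}, there is a strictly subharmonic function $f$ on $S$. Scale it so that $|f|<1/2$, and multiply the flat metric by $e^{2f}$. The resulting metric $m$ has negative curvature.

Write $m=e^{2u}(ds^2+d\vartheta^2)$ on $A$. Then $u<u_j-1$ near $s=2$, and $u>u_j+1$ near $s=3$. Define
$$\hat m_j=e^{2\operatorname{rmax}(u_j,u)}(ds^2+d\vartheta^2)\text{ on }A,\qquad\hat m_j=m\text{ on }S\setminus A.$$
These metrics are smooth and agree with $m_j$ near $\partial S$. They have negative curvature by Lemma \ref{max}.
\end{proof}

\subsection{The main idea of the deformation}
By Lemma \ref{conf}, it suffices to find a negatively curved conformal metric for which the same function $r$ works as for the given metric. Lemma \ref{open} provides one on a subsurface containing the support of $r$. Where $r$ vanishes, the gradient terms in \eqref{Phi} disappear. There we only need to continue the conformal factor with negative curvature, and its gradient may be as large as we like.

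We first carry this out on a fixed closed surface. Call a compact Riemannian surface $W$ a \textit{dispersing block} if every component has non-empty strictly convex boundary and $W$ has a certificate that vanishes over a neighborhood of $\partial W$.

\begin{theorem}\label{collar}
For every dispersing block $W$ and every $a>0$, there is $R>0$ with the following property. Let $(\Sigma,g)$ be a closed surface containing $W$ isometrically, with $K<0$ outside $W$. Suppose that the outward normal exponential map embeds $\partial W\times[0,R]$ in $\Sigma\setminus\operatorname{int}W$, and that $K\leq-a^2$ on its image. Then $g$ is joined to a negatively curved metric by a conformal path of Anosov metrics.
\end{theorem}
\begin{proof}
Let $r$ be the certificate of $W$, extended by zero. Then $\Phi(0,r)<0$ on $S\Sigma$. Let $\rho$ be the normal coordinate along $\partial W$, negative inside $W$. Choose $\eta>0$ so that $\rho$ is smooth, $r=0$, and $\Delta\rho>0$ on the inner collar $-\eta\leq\rho\leq0$. In particular, $K<0$ there.

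Let $\varphi_1$ be given by Lemma \ref{open} on $W$, and put
$$B=\max_W|\varphi_1|,\qquad\lambda=\frac{2B+4}{\eta},\qquad R=\frac{2\lambda}{a^2}+1.$$
These numbers depend only on $W$ and $a$. Choose a smooth nondecreasing function $G$ on $[-\eta,R]$ such that $G(-\eta)=-B-2$, $G'=\lambda$ on $[-\eta,0]$, $G''\geq-a^2/2$ everywhere, and $G'=0$ near $R$. Let $w=G(\rho)$ on the two collars, and extend it by the constant $G(R)$ beyond the outer collar.

Along the normal geodesics, $\kappa=\Delta\rho$ satisfies $\kappa'=-\kappa^2-K$. Since $K<0$, it stays positive. Hence
$$K-\Delta w=K-G''-G'\Delta\rho<0$$
on both collars. Beyond them, $K-\Delta w=K<0$.

Set $\varphi=\operatorname{rmax}(\varphi_1,w)$ on the inner collar, $\varphi=\varphi_1$ on the rest of $W$, and $\varphi=w$ outside $W$. This function is smooth, because $G(-\eta)=-B-2$ and $G(0)=B+2$. By Lemma \ref{max}, the metric $e^{2\varphi}g$ has negative curvature. Moreover, $\Phi(\varphi,r)<0$ everywhere, since $\varphi=\varphi_1$ near the support of $r$. Lemma \ref{conf} gives $\Phi(t\varphi,r)<0$ for $t\in[0,1]$, and Lemma \ref{cert} completes the proof.
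\end{proof}

The same $R$ works if $W$ is replaced by any number of disjoint copies of itself.

\subsection{Proof of Theorem \ref{main}}
For an arbitrary Anosov metric, we first make the certificate vanish on an annulus inside $D$.

\begin{proof}
Let $r_0$ be a certificate for $g$, which exists by Lemma \ref{cert}. Choose a holomorphic coordinate $z$ whose closed unit disk lies in the interior of $D$, and write $z=e^{-(s+i\vartheta)}$. Put
$$W=\Sigma\setminus\{|z|<e^{-3}\},\qquad W_0=\Sigma\setminus\{|z|<e^{-2}\}.$$
Thus $W=W_0\cup A$, where $A=\{2\leq s\leq3\}$. Choose a smooth function $\chi$ on $W$ that equals $1$ outside $\{s>1\}$ and vanishes on $\{s\geq3/2\}$. Set $r=\chi r_0$.

\textbf{Step 1.} We find $\varphi_0$, vanishing outside $D$, with $\Phi(\varphi_0,r)<0$ on $SW$. Choose $\lambda$ such that $\lambda|ds|\geq C(r)+1$ on $\{0\leq s\leq3\}$. Define a smooth function $F$ by
$$F(s)=0\text{ for }s\leq0,\qquad F'(s)=e^{\lambda s-1/s}\text{ for }s>0.$$
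Let $f=F(s)$, extended by zero to $W$. The function $s$ is harmonic and $F''\geq\lambda F'$, so
$$\Delta f=F''|ds|^2\geq(C(r)+1)|df|.$$
By \eqref{drift}, $\Phi(Tf,r)\leq\Phi(0,r)-T|df|$ for all $T\geq0$. Outside $\{s>1\}$, this is negative because $r=r_0$. On $\{1\leq s\leq3\}$, the function $|df|$ has a positive minimum, so it is negative there for large $T$. Fix such a $T$, and put $\varphi_0=Tf$.

\textbf{Step 2.} By Lemma \ref{open}, there is $\varphi_1$ on $W$ such that $\Phi(\varphi_1,r)<0$ and $e^{2\varphi_1}g$ has negative curvature. Since $r=0$ near $A$, both metrics $m_j=e^{2\varphi_j}g$, $j=0,1$, have negative curvature on $A$.

\textbf{Step 3.} For any sufficiently large $N$, apply Lemma \ref{close} to $m_0$ and $m_1$. Glue $W$ and $S$ along their common annulus $A$. The result is a closed Riemann surface $\Sigma_N=W_0\cup S$, obtained from $\Sigma$ by attaching $N$ handles inside $D$. For $j=0,1$, define
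$$\hat g_j=e^{2\varphi_j}g\text{ on }W_0,\qquad\hat g_j=\hat m_j\text{ on }S.$$
These are smooth metrics in the same conformal class. The first equals $g$ outside $D$, and the second has negative curvature. Put $\hat g=\hat g_0$, and define $\varphi$ by $\hat g_1=e^{2\varphi}\hat g$.

\textbf{Step 4.} Fix $t\in[0,1]$, and let $\varphi_t=(1-t)\varphi_0+t\varphi_1$. On $W_0$, we have $e^{2t\varphi}\hat g=e^{2\varphi_t}g$. By Lemma \ref{conf}, this metric has the certificate $e^{-\varphi_t}r$ there, which vanishes near $\partial W_0$. On $S$, the metric $e^{2t\varphi}\hat g$ has negative curvature, by Lemma \ref{conf} with $r=0$. So the extension of $e^{-\varphi_t}r$ by zero is a certificate on all of $\Sigma_N$. By Lemma \ref{cert}, the metric $e^{2t\varphi}\hat g$ is Anosov.

Finally, Lemma \ref{neg} joins $\hat g_1$ to every hyperbolic metric within $\mathcal{N}(\Sigma_N)$.
\end{proof}

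\section{Further Work}
We do not know whether $\mathcal{A}(\Sigma)$ is connected for a fixed surface $\Sigma$. The proof of Lemma \ref{open} needs a boundary, since a closed surface carries no strictly subharmonic function. For this reason, the number of handles in Theorem \ref{main} depends on the metric and on the disk. An intermediate question is whether every Anosov metric can be deformed to a hyperbolic one after passing to a finite unbranched cover.

It would also be interesting to find a geometric characterization of $\mathcal{P}(\Sigma)$, and to decide whether its inclusion in $\mathcal{A}(\Sigma)$ is a homotopy equivalence. By Theorem \ref{equiv}, this is the same as asking whether $\mathcal{A}(\Sigma)$ is contractible.

\end{document}
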